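# A square-root law for distributed quantum simulation with truncated hybrid tensor networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** An evolution too large for one quantum processor can be divided among modules that exchange only classical messages. Circuit knitting does this at a cost exponential in the number $T$ of remote gates. Truncated hybrid tensor networks aim to do better when correlations between modules are bounded, but were proposed without a bound on the truncation error or the total cost. In this work, we determine the worst-case total cost under a bound $S$ on the von Neumann entanglement entropy. For any tree of modules, we estimate a product observable to accuracy $\varepsilon$ at cost $\exp[O(\min\{T,\sqrt{ST}/\varepsilon\})]$, up to polynomial factors. A communication lower bound shows that this exponent is optimal up to a constant, simultaneously in $S$, $T$ and $\varepsilon$. For Hamiltonian dynamics with coupling $g$ across a cut, the exponent becomes $O\big(\sqrt{g\int S\,dt}/\varepsilon\big)$, compared with $4gt$ for circuit knitting. The cost is therefore subexponential in time whenever the entropy grows sublinearly.

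## I. Introduction

The many-body systems that one would like to simulate often exceed the size of a single quantum processor. One remedy is to partition the system among classically linked modules. Circuit knitting replaces the gates between modules by random local operations, at a cost exponential in their number [1,2]. For Hamiltonian evolution over time $t$ with total coupling $g$ across a cut, the best general bound known to us is of order $e^{4gt}$ [3,4]. This bound ignores how much entanglement the evolution actually produces.

Hybrid tensor networks [5] offer a way to exploit low entanglement. Liu et al. [6] introduced the truncated hybrid tensor network (THTN), which keeps $\chi$ Schmidt modes on each of $B$ cuts. They showed that an already truncated network can be read out with $O(\chi^{2B}/\varepsilon^2)$ shots. As they note, this is not an end-to-end cost. Their sites are prepared by post-selected linear combinations, and the required $\chi$ is studied only numerically. Other proposals adapt the cut to the entanglement [7], evolve hybrid networks in time [8], or replace one side of a cut by a small register [9]. Harada et al. [10] use tomography to obtain a polynomial cost for tree-shaped circuits in which each edge is cut once.

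The usual meaning of an area law is a bound on the von Neumann entropy, and here even the existence of a saving is unclear. Guarantees for tensor-network evolution rest on the Schmidt rank [11] or on Rényi entropies of order below one [12]. The von Neumann entropy controls neither [13], and universal computation is possible while it remains tiny [14]. We know of no earlier worst-case bound that turns an entropy area law into a cost subexponential in $T$.

We prove such a bound and show that it is optimal. The relevant quantity is the integrated entropy

$$
\mathcal S=\sum_{k=1}^T\theta_kS_k, \tag{1}
$$

where $\theta_k\le\ln2$ is the strength of the $k$th remote gate and $S_k$ is the entropy across its cut just after it acts. Our protocol has total cost

$$
\mathrm{poly}(B,T,1/\varepsilon)\,\exp\!\big[O(\sqrt{\mathcal S}/\varepsilon)\big]. \tag{2}
$$

This includes all state preparation, tomography and classical processing, and there is no factor $\chi^{2B}$.

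The square root has a simple origin. A truncation to $e^{O(L)}$ modes discards weight about $S/L$. We truncate this strongly only once per $L$ units of gate strength, at randomly placed checkpoints. The resulting errors add in quadrature, so the squared error is about $\mathcal S/L^2$.

Several ingredients have precedents. Our site update is an algorithmic use of the quantum cut-and-paste argument [15]. Tracking the sum of Schmidt coefficients follows Kim et al. [12]. The quadrature estimate is related to Gao's union bound [16] and to analyses of hard thresholding [17]. The lower bound combines Van den Nest's dilution of entanglement [14] with a theorem of Klartag and Regev [18].

Section II constructs the protocol and proves Eq. (2). Section III proves the matching lower bound, and Section IV discusses scope and open problems. All results are analytical.

## II. Framework for distributed quantum simulation

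### A. Hybrid tensors with mirror registers

Place $M=B+1\ge2$ modules on the vertices of a tree. Module $u$ has $n_u$ qubits with Hilbert space $\mathcal H_u$, initialized in $|0\rangle$. The circuit alternates arbitrary local layers $\bigotimes_uU_{k,u}$ with two-qubit remote gates $G_1,\dots,G_T$, where $G_k$ acts across an edge $e_k$. After a last local layer, we want the expectation of $O=\bigotimes_uO_u$, where each $O_u$ is a $\pm1$-valued observable such as a Pauli string. The remote gates are public. Each module needs only its own local layers and its own factor of $O$.

Write $G_k=\sum_i\lambda_iA_i\otimes B_i$ with single-qubit unitaries $A_i,B_i$, and define the *strength* $\theta_k=\ln\sum_i|\lambda_i|\ge0$. The canonical form of a two-qubit gate [19] has four terms with $\sum_i|\lambda_i|^2=1$, so we may take $\theta_k\le\ln2$. A Pauli rotation $e^{-i\phi P\otimes Q}$ has strength at most $|\phi|$.

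Let $\Psi_k$ be the exact state just after $G_k$, and let $p_{k,l}$ be its squared Schmidt coefficients across $e_k$. Define

$$
S_k=\sum_lp_{k,l}\ln\frac1{p_{k,l}},\qquad
\tau_k(L)=\sum_{l:\,p_{k,l}<e^{-L}}p_{k,l}\le\frac{S_k}{L}. \tag{3}
$$

We write $\|\cdot\|_*$ for the sum of the Schmidt coefficients of a vector, that is, the trace norm of its coefficient matrix. Identity factors are omitted. Gates are noiseless, and classical linear algebra is treated as exact.

A *contraction* is a linear map of operator norm at most one. It is applied through a unitary dilation with one flag qubit, which is then measured and reset. A *program* is a sequence of unitaries and contractions, and it prepares an unnormalized vector $\alpha$. Scoring a run as zero whenever a flag fails gives an unbiased estimator of $\langle\alpha|P|\alpha\rangle$ with values in $[-1,1]$, for any Pauli string $P$.

For each neighbor $v$, module $u$ holds a *mirror register* $R_{uv}$ that stands in for $v$'s side of the tree. Its dimension $\chi$ is a power of two. Let $X_u=\mathcal H_u\otimes\bigotimes_vR_{uv}$, and let $X_{u\setminus v}$ be the same product without $R_{uv}$. The network consists of two kinds of vectors, all of norm at most one:

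- a *site* $\alpha_u\in X_u$ for each module, prepared by a local program;
- a *connector* $\gamma_e\in R_{vu}\otimes R_{uv}$ for each edge $e=\{u,v\}$, stored classically.

The network is *$\delta$-consistent* if, for each ordered pair of neighbors, there is an isometry $W_{uv}:R_{vu}\to X_{u\setminus v}$ with

$$
\|\alpha_u-W_{uv}\gamma_e\|\le\delta. \tag{4}
$$

These isometries occur only in the analysis. To leave room for them, we imagine each $\mathcal H_u$ padded with an idle register of dimension $2\chi$.

The isometries glue the sites into a global vector. Starting from the leaves, define

$$
\mathcal T_{uv}=\bigotimes_{x\sim u,\;x\ne v}\mathcal W_{xu},\qquad \mathcal W_{uv}=\mathcal T_{uv}W_{uv},
$$

where $x\sim u$ means that $x$ is a neighbor of $u$. Thus $\mathcal W_{uv}$ maps $R_{vu}$ isometrically into the physical space on $u$'s side of the edge. Set

$$
\Phi_e=(\mathcal W_{uv}\otimes\mathcal W_{vu})\gamma_e,\qquad
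\Phi_u=\Big(\bigotimes_{x\sim u}\mathcal W_{xu}\Big)\alpha_u. \tag{5}
$$

Since $\Phi_e=(\bigotimes_{x\sim u}\mathcal W_{xu})W_{uv}\gamma_e$, Eq. (4) gives $\|\Phi_e-\Phi_u\|\le\delta$ for $u\in e$. Walking along the tree shows that

$$
\text{any two of the vectors in Eq. (5) differ by at most }2M\delta. \tag{6}
$$

Initially all sites and connectors equal $|0\rangle$. Choosing $W_{uv}|0\rangle=|0\rangle$ gives $\delta=0$, and every glued vector is the initial state. A local layer is appended to the programs and absorbed into the $W_{uv}$. This preserves $\delta$ and applies the layer exactly to every glued vector.

### B. Remote two-body gates

A remote gate requires each module to learn a small description of its neighbor. Theorem 1 provides this step. It does not invert a Gram matrix, so it needs no lower bound on the Schmidt coefficients.

**Theorem 1.** Let $\alpha\in X\otimes R$ and $\gamma\in R'\otimes R$ have norm at most one, with $\dim R=\dim R'=\chi$. Suppose $\|\alpha-W\gamma\|\le\delta$ for an isometry $W:R'\to X$. Let $F$ be a contraction on $X=a\otimes Y$, where $a$ is a qubit or is trivial and $\dim Y\ge2\chi$. Let $E$ have dimension $d=\chi\dim a$.

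From $\gamma$ and $O(\chi^4\mu^{-4}\ln(\chi/\xi))$ runs of a program for $F\alpha$, one can compute a contraction $V:R'\to a\otimes E$ such that, with probability at least $1-\xi$,

$$
\|F\alpha-W'V\gamma\|\le\delta+3\mu \tag{7}
$$

for some isometry $W':E\to Y$. The classical time is polynomial in $\chi$, $1/\mu$ and $\ln(1/\xi)$.

*Proof.* Let $\rho$ be the unnormalized marginal of $F\alpha$ on $a\otimes R$. Estimate its $d^2$ Pauli expectations to accuracy $\mu^2/d$. By Hoeffding's inequality, the stated number of runs suffices. The reconstructed matrix has Frobenius error at most $\mu^2/\sqrt d$. Projection onto the positive semidefinite cone does not increase this error, so it gives $\sigma\ge0$ with $\|\rho-\sigma\|_1\le\mu^2$.

Let $\zeta_\sigma=\sum_i|i\rangle_E\otimes\sqrt\sigma\,|i\rangle_{aR}$, and define $\zeta_\rho$ in the same way. The Powers–Størmer inequality [20] gives

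$$
\|\zeta_\rho-\zeta_\sigma\|^2=\|\sqrt\rho-\sqrt\sigma\|_2^2\le\|\rho-\sigma\|_1\le\mu^2.
$$

Both $F\alpha$ and $\zeta_\rho$ purify $\rho$, so $F\alpha=W'\zeta_\rho$ for an isometry $W':E\to Y$. The contraction $V_0=W'^\dagger FW$ then satisfies

$$
\|V_0\gamma-\zeta_\sigma\|\le\|FW\gamma-W'\zeta_\sigma\|\le\delta+\mu.
$$

Minimizing $\|V\gamma-\zeta_\sigma\|$ over contractions $V$ is a semidefinite program of size $\mathrm{poly}(\chi)$ with known data. Solving it to accuracy $\mu$ gives $\|V\gamma-\zeta_\sigma\|\le\delta+2\mu$. Equation (7) follows from $\|F\alpha-W'\zeta_\sigma\|\le\mu$. $\blacksquare$

We call this procedure a *fit*. Now let $G$ act across $e=\{u,v\}$, on qubit $a$ of $u$ and qubit $b$ of $v$. The update with retained rank $r\le\chi$ has four steps.

1. **Fit both endpoints**, with $F=I$. This gives $V_u:R_{vu}\to a\otimes E_u$ and $V_v:R_{uv}\to b\otimes E_v$.

2. **Update the connector.** Compute the Schmidt decomposition, in decreasing order,
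$$
\tilde\gamma=G(V_u\otimes V_v)\gamma_e=\sum_{l=1}^{4\chi}s_l|\psi_l\rangle_{aE_u}|\phi_l\rangle_{bE_v}.
$$
Set $\gamma_e'=\sum_{l\le r}s_l|l\rangle|l\rangle$, without renormalizing. Define $C_u=\sum_{l\le r}|l\rangle\langle\psi_l|$ and $C_v=\sum_{l\le r}|l\rangle\langle\phi_l|$.

3. **Update the two sites.** Module $u$ appends the contraction $F_u=C_vGV_v$, which acts on $a\otimes R_{uv}$. Here $G$ acts on $a$ and on a local stand-in for $b$ produced by $V_v$. Likewise, $v$ appends $F_v=C_uGV_u$.

4. **Sweep outward.** Visit the other edges $f=\{x,y\}$ in order of distance from $e$, with $x$ the nearer endpoint. Module $x$ has already appended a contraction $F_x$ that does not act on $R_{xy}$. Fit $F_x\alpha_x$ against $\gamma_f$ with trivial $a$, obtaining a contraction $V$ on $R_{yx}$. Set $\gamma'_f=V\gamma_f$, and let module $y$ append $F_y=V$.

An update uses $M$ fits, and only their measurement statistics are communicated.

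**Theorem 2.** Suppose the network is $\delta$-consistent and all $M$ fits succeed. Then the updated network is $(\delta+3\mu)$-consistent. Moreover, there is a vector $\tilde\Phi$ with the same Schmidt coefficients across $e$ as $\tilde\gamma$, such that

$$
\|\tilde\Phi-G\Phi_e\|\le4\delta+6\mu \tag{8}
$$

and the new glued vector $\Phi'_e$ is the rank-$r$ Schmidt truncation of $\tilde\Phi$.

*Proof.* Let $W'_u,W'_v$ be the isometries given by Theorem 1 in step 1. Define the isometry $D_u=\sum_{l\le\chi}|\psi_l\rangle\langle l|$, so that $C_v\tilde\gamma=D_u\gamma'_e$. The maps $F_u$ and $W'_u$ act on different factors, and therefore

$$
F_uW'_uV_u\gamma_e=W'_uC_v\tilde\gamma=W'_uD_u\gamma'_e.
$$

Applying the contraction $F_u$ to Eq. (7) gives $\|F_u\alpha_u-W'_uD_u\gamma'_e\|\le\delta+3\mu$. We thus replace $W_{uv}$ by $W'_uD_u$, and treat $W_{vu}$ in the same way.

On a swept edge $f=\{x,y\}$, Theorem 1 supplies the new $W_{xy}$, with error at most $\delta+3\mu$. We keep the old $W_{yx}$. It acts on $R_{xy}$ while $V$ acts on $R_{yx}$, so

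$$
\|V\alpha_y-W_{yx}\gamma'_f\|=\|V(\alpha_y-W_{yx}\gamma_f)\|\le\delta.
$$

This proves consistency. The maps $\mathcal T_{uv}$ and $\mathcal T_{vu}$ are unchanged, because they contain only isometries that were kept.

Define

$$
\tilde\Phi=(\mathcal T_{uv}W'_u\otimes\mathcal T_{vu}W'_v)\tilde\gamma.
$$

This is the image of $\tilde\gamma$ under an isometry on each side of $e$. It therefore has the same Schmidt coefficients, and its rank-$r$ truncation is $\Phi_e'$.

Equations (4) and (7) give $\|(W_{uv}-W'_uV_u)\gamma_e\|\le2\delta+3\mu$, and likewise at $v$. All the maps involved are contractions, so replacing the two factors one at a time gives

$$
\|(W_{uv}\otimes W_{vu}-W'_uV_u\otimes W'_vV_v)\gamma_e\|\le4\delta+6\mu.
$$

Apply $G(\mathcal T_{uv}\otimes\mathcal T_{vu})$ to this difference. Since $G$ acts only on $a$ and $b$, it commutes with both $\mathcal T$ maps and with $W'_u,W'_v$. This yields Eq. (8). $\blacksquare$

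The consistency error thus grows additively, however much weight a truncation discards. The update also controls the Schmidt sums. A contraction on one side cannot increase a trace norm, so for a gate of strength $\theta$,

$$
\|\gamma'_e\|_*\le\|\tilde\gamma\|_*\le e^{\theta}\|\gamma_e\|_*,\qquad
\|\gamma'_f\|_*\le\|\gamma_f\|_*\quad(f\ne e). \tag{9}
$$

### C. Truncating the bond dimensions

We use two retained ranks, $\chi_0\le\chi$, and a spacing $L\ge1$. Draw an offset $\ell$ uniformly from $[0,L)$. Let $\Theta_k$ be the total strength of the gates on edge $e_k$ up to and including gate $k$.

Gate $k$ is a *checkpoint* if the interval $(\Theta_k-\theta_k,\Theta_k]$ meets $\ell+L\mathbb Z$. Since $\theta_k<L$, this has probability $\theta_k/L$. We use $r=\chi_0$ at checkpoints and $r=\chi$ at all other gates.

#### 1. Truncation between checkpoints

Initially, and just after a checkpoint on $e$, we have $\|\gamma_e\|_*\le\sqrt{\chi_0}$. Consecutive non-checkpoint gates on $e$ have total strength at most $L$, and one further gate has strength at most $\ln2$. By Eq. (9), every update therefore has $\|\tilde\gamma\|_*\le2e^L\sqrt{\chi_0}$. Since

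$$
\sum_{l>\chi}s_l^2\le s_{\chi+1}\|\tilde\gamma\|_*\le\frac{\|\tilde\gamma\|_*^2}{\chi},
$$

a truncation to rank $\chi$ changes the vector by at most

$$
\omega=2e^L\sqrt{\chi_0/\chi}. \tag{10}
$$

#### 2. Truncation at a checkpoint

At a checkpoint the discarded weight need not be negligible. The protocol also truncates its own approximate state, whose spectrum is not covered by the entropy bound. Theorem 3 bounds the effect using only the spectrum of the exact state.

**Theorem 3.** Let $\|\Phi\|\le1$, and let $\Phi'$ be its rank-$\chi_0$ Schmidt truncation. Let $\Psi$ be a unit vector with tail weight $\tau(L)$ across the same cut, as in Eq. (3). Then

$$
\|\Phi'-\Psi\|^2\le\|\Phi-\Psi\|^2+\tau(L)+2\sqrt{e^L/\chi_0}. \tag{11}
$$

*Proof.* Put $\Delta=\Phi-\Phi'$. It is orthogonal to $\Phi'$, and its Schmidt coefficients are at most $\chi_0^{-1/2}$. Expanding $\|\Phi'+\Delta-\Psi\|^2$ gives

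$$
\|\Phi'-\Psi\|^2=\|\Phi-\Psi\|^2-\|\Delta\|^2+2\,\mathrm{Re}\langle\Delta|\Psi\rangle.
$$

Split $\Psi=\Psi_{\rm h}+\Psi_{\rm t}$, where $\Psi_{\rm h}$ contains the Schmidt terms with $p_l\ge e^{-L}$. For these terms $\sqrt{p_l}\le e^{L/2}p_l$, so $\|\Psi_{\rm h}\|_*\le e^{L/2}$. Duality of the operator and trace norms gives

$$
|\langle\Delta|\Psi_{\rm h}\rangle|\le\sqrt{e^L/\chi_0}.
$$

For the tail, $2|\langle\Delta|\Psi_{\rm t}\rangle|\le\|\Delta\|^2+\tau(L)$. The two terms $\|\Delta\|^2$ cancel. $\blacksquare$

### D. Observable expectations and total cost

For the readout, each module coherently writes its outcome of $O_u$ into an ancilla. One CNOT per edge then collects the parity at a root module. This reduces $O$ to a single $Z$ at the root, with $K=T+M-1$ remote gates in total. The added gates are never checkpoints. Each is the last gate on its edge, so Eq. (10) covers it.

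**Theorem 4.** Let $0<\varepsilon<1$ and $L\ge1$, and suppose that the exact evolution satisfies

$$
\frac1L\sum_{k=1}^T\theta_k\,\tau_k(L)\le\frac{\varepsilon^2}{128}. \tag{12}
$$

Then the protocol estimates $\langle O\rangle$ to accuracy $\varepsilon$ with probability at least $2/3$, using mirrors of dimension $\chi=O(e^{3L}K^4/\varepsilon^6)$.

The number of runs, the number of communicated bits and the classical time are all $\mathrm{poly}(K,1/\varepsilon)\,e^{O(L)}$. Module $u$ uses $n_u+\deg(u)\log_2\chi+O(1)$ qubits. A run applies each of that module's local layers at most once, together with $K\,\mathrm{poly}(\chi)$ other gates.

*Proof.* Choose

$$
\chi_0=\Big\lceil e^L\Big(\frac{64K}{\varepsilon^2}\Big)^2\Big\rceil,\qquad
\mu=\frac{\varepsilon}{384MK^2},\qquad \xi=\frac1{24KM}.
$$

Let $\chi$ be the least power of two that is at least $\chi_0e^{2L}(32K/\varepsilon)^2$. Then

$$
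K\omega\le\frac\varepsilon{16},\qquad 2\sqrt{e^L/\chi_0}\le\frac{\varepsilon^2}{32K},\qquad
\nu:=12MK\mu=\frac{\varepsilon}{32K}.
$$

All $KM$ fits succeed except with probability $1/24$, and we assume that they do. By Theorem 2, the network is $3k\mu$-consistent after $k$ gates.

Let $d_k$ be the distance between $\Psi_k$ and the vector glued at $e_k$ after update $k$, with $d_0=0$. Changing the gluing edge costs at most $2M\delta$ by Eq. (6), where $\delta=3(k-1)\mu$. Together with Eq. (8) and unitarity, this bounds the error before truncation:

$$
\|\tilde\Phi_k-\Psi_k\|\le d_{k-1}+(2M+4)\delta+6\mu\le d_{k-1}+\nu.
$$

Put $\kappa_k=\tau_k(L)+\varepsilon^2/(32K)$. Equation (10) and Theorem 3 give

$$
d_k\le
\begin{cases}
\sqrt{(d_{k-1}+\nu)^2+\kappa_k}&\text{at a checkpoint},\\[2pt]
d_{k-1}+\nu+\omega&\text{otherwise}.
\end{cases}
$$

For nonnegative $x,y,z$ we have $\sqrt{(x+y)^2+z}\le x+\sqrt{y^2+z}$. Induction therefore yields

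$$
d_K\le K(\nu+\omega)+\Big(\sum_{k\text{ checkpoint}}\kappa_k\Big)^{1/2}. \tag{13}
$$

The tails $\tau_k(L)$ belong to the exact evolution and do not depend on the offset $\ell$. The expectation of $\sum_{k\text{ checkpoint}}\tau_k(L)$ is thus the left side of Eq. (12). By Markov's inequality, this sum is at most $\varepsilon^2/32$ with probability at least $3/4$. In that event the square root in Eq. (13) is at most $\varepsilon/4$.

Passing to the vector glued at the root costs at most another $\nu$. Hence

$$
\|\Phi_{\rm root}-\Psi_K\|\le(K+1)\nu+K\omega+\frac\varepsilon4\le\frac{3\varepsilon}8.
$$

The gluing maps are isometries on the root's mirror registers, so

$$
\langle\alpha_{\rm root}|Z|\alpha_{\rm root}\rangle=\langle\Phi_{\rm root}|Z|\Phi_{\rm root}\rangle.
$$

Both $\Phi_{\rm root}$ and $\Psi_K$ have norm at most one, so this number is within $3\varepsilon/4$ of $\langle O\rangle$. The root estimates it to accuracy $\varepsilon/4$ with $O(\varepsilon^{-2})$ runs and failure probability $1/24$. The total failure probability is at most $1/4+1/24+1/24=1/3$.

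The resource bounds follow from Theorem 1, applied $KM$ times with $M\le K+1$. Each appended contraction acts on at most $\log_2\chi+1$ qubits and needs $\mathrm{poly}(\chi)$ gates. $\blacksquare$

Taking the median of independent repetitions reduces the failure probability in the usual way. Our main upper bound now follows.

**Corollary 1.** Let $\mathcal S$ be a known upper bound on the integrated entropy in Eq. (1), and let $\Theta$ be the largest total strength on one edge. Then $\langle O\rangle$ can be estimated to accuracy $\varepsilon$ at total cost

$$
\mathrm{poly}(M,T,1/\varepsilon)\,\exp\!\Big[O\Big(\min\Big\{\Theta,\frac{\sqrt{\mathcal S}}{\varepsilon}\Big\}\Big)\Big]. \tag{14}
$$

In particular, if $S_k\le S$ for all $k$, the exponent is $O(\min\{T,\sqrt{ST}/\varepsilon\})$.

*Proof.* By Eq. (3), the left side of Eq. (12) is at most $\mathcal S/L^2$. So $L=\max\{1,12\sqrt{\mathcal S}/\varepsilon\}$ suffices.

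Alternatively, the exact Schmidt sum across any edge is at most $e^\Theta$. This gives $\tau_k(L)\le e^{-L/2}\sum_l\sqrt{p_{k,l}}\le e^{\Theta-L/2}$, so $L=2\Theta+2\ln(128T/\varepsilon^2)$ also suffices.

The last claim follows from $\theta_k\le\ln2$. $\blacksquare$

### E. From circuits to Trotter simulation

Because Eq. (1) weights each gate by its strength, refining a Trotter step does not inflate the exponent. Consider $N$ qubits with

$$
H=\sum_uH_u+\sum_jg_jP_j\otimes Q_j.
$$

The $H_u$ are arbitrary module Hamiltonians, and $P_j,Q_j$ are single-qubit Paulis on adjacent modules. Let $g_e$ be the sum of $|g_j|$ across edge $e$, and put $h=\sum_u\|H_u\|+\sum_eg_e$. Let $S_e(t)$ be the entropy across $e$ under the exact evolution from a product of module states.

**Corollary 2.** Suppose $\sum_eg_e\int_0^tS_e(t')\,dt'\le\mathcal S_H$. Then $\langle O(t)\rangle$ can be estimated to accuracy $\varepsilon$ at cost

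$$
\mathrm{poly}(N,ht,1/\varepsilon)\,\exp\!\big[O(\sqrt{\mathcal S_H}/\varepsilon)\big].
$$

*Proof.* Use first-order Trotterization with $m$ steps [21]. Every intermediate circuit state within a step is within distance $x=O((h^2t^2+ht)/m)$ of the exact state at every time of that step.

For $x\le1/2$, the Fannes–Audenaert inequality [22] bounds the corresponding entropy difference by $c=xN\ln2+h_2(x)$, where $h_2$ is the binary entropy. The gates on $e$ in one step have total strength at most $g_et/m$. The circuit therefore has integrated entropy at most $\mathcal S_H+htc$.

A polynomial $m$ makes $htc\le\varepsilon^2$ and $x\le\varepsilon/4$. Apply Corollary 1 with accuracy $\varepsilon/2$. $\blacksquare$

For two modules with coupling $g$, the exponents compare as follows.

| Entropy across the cut | Circuit knitting [4] | Corollary 2 |
|---|---|---|
| $S(t)\le S$ | $4gt$ | $O(\sqrt{Sgt}/\varepsilon)$ |
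| $S(t)=O(\ln t)$ | $4gt$ | $O(\sqrt{gt\ln t}/\varepsilon)$ |
| $S(t)=o(t)$ | $4gt$ | $o(t)$ at fixed $g,\varepsilon$ |

Logarithmic growth is the behavior reported for many-body-localized chains [23]. None of these bounds restricts the entanglement inside a module.

## III. Worst-case benchmarks

We now show that no protocol improves the exponent of Corollary 1 by more than a constant factor. We allow unlimited local quantum and classical computation, shared randomness and adaptive two-way classical communication. The modules share no entanglement, and each knows only its own local layers and observable. This class contains quasi-probability knitting, the THTN of Ref. [6] and the protocol above. As in Ref. [18], strategies are measurable functions of the inputs.

We use the vector-in-subspace problem. One player has a unit vector $z\in\mathbb R^D$. The other has a subspace $\mathsf H$ of dimension $D/2$. They are promised that $z\in\mathsf H$ or $z\in\mathsf H^\perp$. Klartag and Regev [18] proved that any randomized classical protocol deciding which case holds, with error at most $1/3$, communicates $\Omega(D^{1/3})$ bits.

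**Theorem 5.** Let $0<\varepsilon\le1/2$, $S>0$ and $\Lambda=\min\{T,\sqrt{ST}/\varepsilon\}$. Suppose $\Lambda\ge4\ln(T/\varepsilon^2)+8$. There is a family of two-module circuits with a common sequence of at most $T$ remote SWAP gates, and with entropy at most $S$ at all times, for which the following holds. Any protocol that estimates $\langle O\rangle$ to accuracy $\varepsilon$, with probability at least $2/3$ on every member, communicates $\Omega(2^{\Lambda/12})$ bits.

*Proof.* Put

$$
n=\lfloor\Lambda/4\rfloor,\qquad m=\lfloor T/(2n)\rfloor,\qquad q=\varepsilon^2/m,\qquad D=2^{n-1}.
$$

The hypothesis gives $m\ge T/(4n)$ and $n\ge\ln(e/q)$.

Each module has an $n$-qubit data register in $|0^n\rangle$. Module $A$ also has a clock, prepared in

$$
\sqrt{1-\varepsilon^2}\,|0\rangle+\varepsilon|\bar c\rangle,\qquad |\bar c\rangle=m^{-1/2}\sum_{j=1}^m|j\rangle.
$$

The circuit has $m$ rounds, and round $j$ proceeds as follows.

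1. Controlled on clock value $j$, module $A$ applies the reflection that exchanges $|0^n\rangle$ and $|1\rangle|z\rangle$.
2. The data registers are exchanged by $n$ remote SWAP gates.
3. Controlled on its first data qubit being $1$, module $B$ applies to the other data qubits the reflection that is $+1$ on $\mathsf H$ and $-1$ on $\mathsf H^\perp$.
4. The data registers are exchanged back, and $A$ repeats step 1.

There are $2nm\le T$ remote gates. Round $j$ multiplies the branch with clock value $j$ by a sign $\varsigma$, equal to $+1$ if $z\in\mathsf H$ and $-1$ otherwise. It leaves all other branches unchanged.

The final clock state is $\sqrt{1-\varepsilon^2}\,|0\rangle+\varsigma\varepsilon|\bar c\rangle$. Let $O$ be the reflection on the clock that exchanges $|0\rangle$ and $|\bar c\rangle$. Then

$$
\langle O\rangle=2\varsigma\varepsilon\sqrt{1-\varepsilon^2},
$$

whose magnitude exceeds $\varepsilon$. An estimate of accuracy $\varepsilon$ therefore reveals $\varsigma$.

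We next bound the entropy. During round $j$, both data registers remain in $|0^n\rangle$ unless the clock reads $j$, which has probability $q$. The state of $B$ is thus $(1-q)|0^n\rangle\langle0^n|+q\sigma$ for some $n$-qubit state $\sigma$. Its entropy is at most

$$
h_2(q)+qn\ln2\le q\ln(e/q)+qn\le2qn\le\frac{8\varepsilon^2n^2}{T}\le S. \tag{15}
$$

Finally, conditioned on the shared randomness and the messages so far, the modules are in a product state. Each factor depends only on that module's input and on this common record. Two classical players can therefore sample the messages with the same distribution and the same communication. This solves the vector-in-subspace problem, and so requires $\Omega(D^{1/3})=\Omega(2^{\Lambda/12})$ bits. $\blacksquare$

When the hypothesis on $\Lambda$ fails, Eq. (14) is already polynomial. Together, Corollary 1 and Theorem 5 show that the logarithm of the optimal worst-case cost for two modules is proportional to

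$$
\min\{T,\sqrt{ST}/\varepsilon\},
$$

up to constant factors and an additive $O(\ln(T/\varepsilon))$.

The same circuits show that the dependence on integrated entropy is optimal. They have $\mathcal S\le(\ln2)(2nm)(2qn)\le3\varepsilon^2n^2$, while their cost is $2^{\Omega(n)}$.

The bound also holds for continuous coupling with time-dependent local control. Up to a phase, a SWAP is $e^{-i\pi(XX+YY+ZZ)/4}$. The state $|00\rangle$ is an eigenvector throughout this evolution, so Eq. (15) holds at every intermediate time.

## IV. Discussion

An entropy area law reduces the cost of distributed simulation from exponential in the number of remote gates to exponential in its square root. Theorem 5 shows that such a law alone permits no further reduction. Relative to Ref. [6], we obtain an a priori choice of bond dimension, a bound on the entire cost, and a readout on a single module.

These results are compatible with known obstructions to exact knitting, whose cost has a floor set by the Rényi-$1/2$ entropy [24]. That entropy can be of order $T$ while $S$ is of order one, as when a branch of weight $1/T$ carries about $T$ ebits. Our estimator avoids the floor by allowing a controlled bias.

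The results have several limitations.

- The gain is asymptotic. The constants in the exponent are large and unoptimized, and knitting remains preferable when entropy grows linearly in time.
- The protocol needs an upper bound on $\mathcal S$, assumes noiseless modules and requires them to form a tree.
- The lower bound applies to protocols in which a module is not given the other module's local circuit. It does not exclude faster methods for particular, publicly specified Hamiltonians.

The dependence on $\varepsilon$ cannot be improved from entropy information alone, but Eq. (12) can use any sharper bound on the Schmidt tails. Determining the best constant in the exponent, and extending the law to noisy modules and to layouts with loops, remain open.
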